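\documentclass[english]{article}
\usepackage{amssymb,amsmath}
\usepackage{theorem}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
{\theorembodyfont{\rm}
 \newtheorem{defn*}[lem]{Definition}
 \newtheorem{rem*}[lem]{Remark}
 \newtheorem{constr*}[lem]{Construction}
 \newtheorem{exmp}[lem]{Example}}
\newenvironment{defn}{\begin{defn*}}{\hspace*{\fill}$\diamond$\end{defn*}}
\newenvironment{rem}{\begin{rem*}}{\hspace*{\fill}$\diamond$\end{rem*}}
\newenvironment{constr}{\begin{constr*}}{\hspace*{\fill}$\diamond$\end{constr*}}
\newenvironment{proof}{\par\medskip\noindent\textbf{Proof}.\ }%
 {\hspace*{\fill}\rule{1.2ex}{1.2ex}\par\medskip}
\newcommand{\propname}[1]{{\rm\bf(#1)}}
\renewcommand{\phi}{\varphi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
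\newcommand{\F}{\mathbb{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Inn}{\mathrm{Inn}}

\begin{document}

\title{Extensions of Quandles by Bihomomorphisms and
Counterexamples to the Idempotent Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We disprove the conjecture of Elhamdadi, Nunez, Singh and Swain that
the integral ring of a semi-latin quandle has only trivial
idempotents. Our main examples are finite latin quandles obtained by
twisting an affine quandle with an alternating bihomomorphism, a
device that Hofmann used to construct Weyl groups of extended root
systems. Their rings contain whole lines of idempotents, for every
ring of coefficients. We also describe the integral idempotents of all
semi-latin affine quandles, and we show that the smallest
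counterexample has 20 elements.
\end{abstract}

\tableofcontents

\section{Introduction}

Quandles axiomatize conjugation in a group. They were introduced in
\cite{Joy} and \cite{Mat} for the purposes of knot theory. In
\cite{BPS1} a non-associative ring $R[X]$ is attached to a quandle
$(X,*)$ and a commutative ring $R$, in analogy with the group ring.
Its idempotents are investigated in \cite{BPS2}. Zero and the basis
elements are always idempotent, and these idempotents are called
trivial. It is shown in \cite{ENSS} that coverings of quandles give
rise to many non-trivial integral idempotents, whereas free quandles
have none. A quandle is semi-latin if $x*y=x*y'$ implies $y=y'$, a
condition that rules out proper coverings. The following analogue of
Kaplansky's idempotent conjecture is posed in \cite{ENSS}. (See also
\cite{ETV}~Conjecture~1.1.)

\par\medskip\noindent
{\bf Conjecture}~ If $X$ is a semi-latin quandle, in particular if $X$
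is a finite latin quandle, then $\Z[X]$ has only trivial idempotents.
\par\medskip\noindent
The latest progress known to us is \cite{ETV}, where the earlier
literature is collected. There Fourier analysis is used to confirm the
conjecture for several families, among them all semi-latin Takasaki
quandles. We know of no earlier counterexample.

This article refutes the conjecture with a tool from the theory of root
systems extended by abelian groups. In \cite{Hof} Hofmann regards the
reflections of such a root system as an involutory quandle. He obtains
the Weyl group from a semidirect product $\calK\rtimes\calV$ by
replacing the abelian group $\calK$ with a central extension, which is
defined by a $\calV$-invariant alternating bihomomorphism. On the level
of quandles an invariant bihomomorphism produces a covering. We require
the bihomomorphism only to be equivariant. The extension can then be
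latin, and the twist can be used to cancel the quadratic term of the
idempotent equation.

\par\medskip\noindent
{\bf Theorem}~ Let $q\equiv1\pmod 6$ be a prime power. There are a latin
quandle $X$ with $q^3$ elements, a point $e\in X$ and an element
$w\in\Z[X]$ such that $[e]+\lambda w$ is a non-trivial idempotent of
$R[X]$ for every commutative ring $R$ and every non-zero $\lambda\in R$.
\par\medskip\noindent
We prove this, our main result, in Section~6. It depends only on the
definitions in Section~2 and on the construction in Section~5. Sections~3
and~4 determine what remains of the conjecture. In Section~3 we decide it
for every semi-latin affine quandle, finite or not. Here we follow
\cite{ETV} in using the Fourier transform, and we combine it with
Higman's description of the units of abelian group rings \cite{Hig}.
Affine quandles never carry lines of idempotents, but some of them have
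non-trivial idempotents that come from units. In Section~4 we show that
every non-zero integral idempotent of a finite latin quandle has
coefficient sum~1, and we verify the conjecture for certain extensions of
the root system $A_2$. Together with the known enumeration of small
quandles this yields

\par\medskip\noindent
{\bf Corollary}~ The conjecture holds for all semi-latin quandles with
fewer than 20 elements. Up to isomorphism it fails for exactly one with
20 elements.

\section{Quandles and their rings}

In this section we fix our terminology and linearize the idempotent
equation at a trivial solution. The linear equation forces a sixth root
of unity to appear, and this fact guides all the constructions that
follow.

\begin{defn}\propname{Quandle}
A \emph{quandle} is a non-empty set $X$ with a multiplication $*$ such
that the following hold for all $x$, $y$ and $z\in X$:
\begin{enumerate}
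\item[(Q1)] $x*x=x$,
\item[(Q2)] the translation $S_y:~X\to X,~x\mapsto x*y$ is bijective,
\item[(Q3)] $(x*y)*z=(x*z)*(y*z)$.
\end{enumerate}
It is \emph{semi-latin} if all the maps $L_x:~y\mapsto x*y$ are
injective and \emph{latin} if they are bijective. It is
\emph{involutory} if $S_y^2=1$ for all $y$. The translations generate a
group of automorphisms $\Inn(X)$, and $X$ is \emph{connected} if this
group is transitive.
\end{defn}

A latin quandle is connected. The translations of a connected quandle are
conjugate, and their common order is called its \emph{type}. With the
notation $s.t=t*s$, an involutory quandle is a symmetric system in the
sense of \cite{Hof}.

\begin{defn}\propname{Quandle ring}
Let $R$ be a commutative ring with 1. The \emph{quandle ring} $R[X]$ is
the free $R$-module with basis $([x])_{x\in X}$ and the bilinear
multiplication given by $[x]*[y]=[x*y]$. The \emph{augmentation}
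$\varepsilon:~R[X]\to R$ is the ring homomorphism with
$\varepsilon([x])=1$. An element $u$ with $u*u=u$ is an
\emph{idempotent}. It is \emph{trivial} if it is zero or a basis element.
\end{defn}

We say that $X$ \emph{satisfies the conjecture} if all idempotents of
$\Z[X]$ are trivial.

\begin{exmp}\label{exmp:group}
Let $\phi$ be an automorphism of a group $H$ and set
$\psi(y)=\phi(y)^{-1}y$. Then $x*y=\phi(x)\psi(y)$ defines a quandle
$Q(H,\phi)$. It is semi-latin if and only if $\psi$ is injective, and
latin if and only if $\psi$ is bijective. Extend $\phi$ and $\psi$
linearly to $\Z[H]$. If juxtaposition denotes the product of the
\emph{group} ring, then
\begin{equation}\label{eq:product}
u*v=\phi(u)\,\psi(v)
\end{equation}
for all $u$ and $v\in\Z[H]$. If $H$ is abelian and written additively,
then $\psi=1-\phi$ is an endomorphism. In that case the quandle is called
\emph{affine} and is denoted by $\Aff(H,\phi)$. For $\phi=-1$ it is the
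\emph{Takasaki quandle} of $H$.
\end{exmp}

\begin{defn}\propname{Tangent vector}
Let $e\in X$. An element $h\in\Z[X]$ is a \emph{tangent vector at $e$} if
\[
h=h*[e]+[e]*h.
\]
It is called \emph{flat} if in addition $h*h=0$.
\end{defn}

A tangent vector has augmentation zero. If $h$ is flat, then
$[e]+\lambda h$ is an idempotent of $R[X]$ for every $R$ and every
$\lambda\in R$. Conversely, if $[e]+\lambda h$ is idempotent for all
$\lambda\in\Z$, then $h$ is a flat tangent vector.

\begin{lem}\label{lem:hilbert}
Let $A$ be a unitary operator on a complex Hilbert space and let $B$ be a
linear isometry commuting with $A$. If $h=Ah+Bh$, then
\[
A^2h-Ah+h=0\qquad\text{and hence}\qquad A^3h=-h.
\]
\end{lem}

\begin{proof}
The closed subspace $M=\ker(1-A-B)$ is invariant under $A$ and $A^{-1}$.
For $m\in M$ we have
\[
\|m\|^2=\|Bm\|^2=\|m-Am\|^2=2\|m\|^2-\langle(A+A^{-1})m,m\rangle.
\]
So the self-adjoint operator $A+A^{-1}-1$ vanishes on $M$.
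\end{proof}

\begin{cor}\label{cor:six}
Suppose $X$ is semi-latin and has a non-zero tangent vector at $e$. If
$S_e$ has finite order, then this order is divisible by 6.
\end{cor}

\begin{proof}
By (Q1) and (Q3) the maps $S_e$ and $L_e$ commute. They induce a unitary
operator and an isometry of $\ell^2(X)$, respectively. By
Lemma~\ref{lem:hilbert}, a primitive sixth root of unity is an eigenvalue
of $S_e$.
\end{proof}

\section{Affine quandles}

In this section we describe the integral idempotents of a semi-latin
affine quandle. The non-zero ones turn out to be units of the group ring
that are supported on cosets of finite subgroups. For a finite group we
then compute the rank of the group that they form.

Throughout this section let $G$ be an abelian group with an automorphism
$\phi$ such that $\psi=1-\phi$ is injective. By (\ref{eq:product}) the
idempotents of $\Aff(G,\phi)$ are the solutions $u\in\Z[G]$ of
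\begin{equation}\label{eq:idem}
u=\phi(u)\,\psi(u).
\end{equation}
Since $\phi$ and $\psi$ are now ring endomorphisms, the solutions are
closed under the product of the group ring. Denote the set of non-zero
solutions by $I(G,\phi)$.

We write $1=[0]$, and $u\mapsto\bar u$ is the involution induced by
$g\mapsto-g$. Let $\hat G$ be the compact dual group with its Haar
probability measure and put $\hat u(\chi)=\chi(u)$. The coefficient of $1$
in $u$ is the integral of $\hat u$. If $\gamma$ is an injective
endomorphism of $G$, then $\chi\mapsto\chi\gamma$ is a continuous
surjective endomorphism of $\hat G$, so it preserves the measure.

\begin{prop}\label{prop:unit}
Every $u\in I(G,\phi)$ satisfies $u\bar u\,\phi^3(u\bar u)=1$. In
particular $u$ is a unit of $\Z[G]$, and $I(G,\phi)$ is a group.
\end{prop}

\begin{proof}
Let $\Sigma$ be the set on which $\hat u$ does not vanish. It has positive
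measure. Equation (\ref{eq:idem}) says
$\hat u(\chi)=\hat u(\chi\phi)\hat u(\chi\psi)$. So $\Sigma$ is the
intersection of its preimages under $\chi\mapsto\chi\phi$ and
$\chi\mapsto\chi\psi$. All three sets have the same measure, so they agree
up to null sets.

Put $f=\log|\hat u|$ on $\Sigma$ and $f=0$ elsewhere. We claim that
$f\in L^2(\hat G)$. The function $\hat u$ factors through the dual of the
subgroup generated by the support of $u$. This dual is a finite union of
tori, possibly points, and on each of them $\hat u$ is a trigonometric
polynomial. A non-zero trigonometric polynomial has modulus less than
$\delta$ only on a set of measure $O(\delta^\eta)$ for some $\eta>0$. (See
\cite{Law}.) The claim follows.

Almost everywhere we have $f(\chi)=f(\chi\phi)+f(\chi\psi)$, so
$f(\chi\phi^3)=-f(\chi)$ by Lemma~\ref{lem:hilbert}. Hence the Fourier
transform of $y=u\bar u\,\phi^3(u\bar u)$ agrees almost everywhere with the
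indicator function of $\Sigma$. The measure of $\Sigma$ is therefore the
coefficient of $1$ in $y$, which is an integer. So $\Sigma$ has full
measure and $y=1$.
\end{proof}

\begin{prop}\label{prop:finite}
Every $u\in I(G,\phi)$ has the form $[g]v$ with $g\in G$ and
$v\in I(G_0,\phi)$, where $G_0$ is a finite $\phi$-invariant subgroup
of~$G$.
\end{prop}

\begin{proof}
Let $B$ be the support of $u$. We first recall the standard argument
showing that $B-B$ consists of torsion elements. Write the group generated
by the supports of $u$ and $u^{-1}$ as $T\times\Z^n$ with $T$ finite, and
expand $u=\sum u_kx^k$ and $u^{-1}=\sum u'_kx^{-k}$ with $k\in\Z^n$ and
$u_k,u_k'\in\Z[T]$. Each character $\tau$ of $T$ sends $u$ to a unit of
$\C[\Z^n]$, that is, to a multiple of a single monomial $x^{k(\tau)}$. So
$\tau(u_ku_k')$ is 1 if $k=k(\tau)$ and 0 otherwise. The coefficient of
$1$ in $u_ku_k'$ is thus the proportion of the characters with
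$k(\tau)=k$. As it is an integer, $k(\tau)$ does not depend on $\tau$, and
$B$ lies in one coset of $T$.

Applying $\phi^3$ to the identity in Proposition~\ref{prop:unit} gives
$\phi^6(u\bar u)=u\bar u$. So $z=\phi^6(u)u^{-1}$ satisfies $z\bar z=1$.
The squares of the coefficients of $z$ therefore add up to 1, and $\pm z$
is a group element. Hence $\phi^6(B)$ is a translate of $B$, and $B-B$ is
invariant under $\phi^6$. The sets $\phi^i(B-B)$ with $0\le i\le5$
generate a finite $\phi$-invariant subgroup $G_0$. For $g\in B$ the element
$v=[-g]u$ lies in $I(G_0,\phi)$.
\end{proof}

Now suppose $G$ is finite. Let $\Gamma_0$ be the group of automorphisms of
$G$ given by the integers prime to $|G|$, and let $\Gamma$ be the abelian
group generated by $\Gamma_0$, $\phi$ and $\psi$. It acts on $\hat G$.

\begin{defn}\propname{Resonance}
A \emph{resonance} of $(G,\phi)$ is a pair $(O,\omega)$ consisting of a
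$\Gamma$-orbit $O\subseteq\hat G$ and a character
$\omega:~\Gamma\to\C^\times$ with the following properties:
\begin{enumerate}
\item[(R1)] $\omega$ is trivial on the stabilizer of a point of $O$.
\item[(R2)] $\omega(-1)=1$, but $\omega$ is not trivial on $\Gamma_0$.
\item[(R3)] $\omega(\phi)+\omega(\psi)=1$.
\end{enumerate}
Condition (R3) holds if and only if $\omega(\phi)$ is a primitive sixth
root of unity and $\omega(\psi)$ is its inverse.
\end{defn}

\begin{thm}\label{thm:affine}
If $G$ is finite, then $I(G,\phi)\cong G\times\Z^r$, where $r$ is the
number of resonances of $(G,\phi)$. For arbitrary $G$, the quandle
$\Aff(G,\phi)$ satisfies the conjecture if and only if no finite
$\phi$-invariant subgroup of $G$ has a resonance.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:finite} it suffices to prove the first statement.
Let $V$ be the group of units of $\Z[G]$ with augmentation 1. By
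Proposition~\ref{prop:unit}, the group $I(G,\phi)$ is the kernel of the
endomorphism $v\mapsto v\,\phi(v)^{-1}\psi(v)^{-1}$ of $V$. This kernel
contains $G$.

According to \cite{Hig}, the torsion subgroup of $V$ is $G$, and $V$ has
finite index in the unit group of the maximal order of $\Q[G]$. That order
is a product of cyclotomic rings, one for each $\Gamma_0$-orbit in
$\hat G$. So by Dirichlet's unit theorem $V$ is finitely generated, and
$v\mapsto\log|\hat v|$ identifies $V\otimes\R$ with the space $W$ of real
functions on $\hat G$ that are invariant under $-1$ and have sum zero on
each $\Gamma_0$-orbit. The rank of $I(G,\phi)$ is thus the dimension of the
space of all $f\in W$ with $f(\chi)=f(\chi\phi)+f(\chi\psi)$.

The complex functions on $\hat G$ have a basis of $\Gamma$-eigenfunctions,
indexed by the pairs $(O,\omega)$ that satisfy (R1). Those satisfying (R2)
span $W\otimes\C$. Among these, the ones satisfying (R3) span the space of
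solutions.
\end{proof}

\begin{cor}\label{cor:positive}
The quandle $\Aff(G,\phi)$ satisfies the conjecture in each of the
following cases:
\begin{enumerate}
\item The torsion subgroup of $G$ is annihilated by 4 or by 6.
\item The order of $\phi$ is finite and not divisible by 6.
\item The quandle is commutative, that is, $\phi=\psi$.
\end{enumerate}
\end{cor}

\begin{proof}
Consider a finite invariant subgroup. In the first case
$\Gamma_0=\{\pm1\}$, so (R2) fails. In the other two cases (R3) fails.
\end{proof}

The case $\phi=-1$ is the theorem of \cite{ETV} on Takasaki quandles.

\begin{cor}\label{cor:prime}
Let $p$ be a prime. There is a $t\in\F_p\setminus\{0,1\}$ such that
$\Aff(\F_p,t)$ violates the conjecture if and only if $p\equiv1\pmod{12}$
and $p\ne13$.
\end{cor}

\begin{proof}
Here $\Gamma=\Gamma_0=\F_p^\times$, and resonances correspond to characters
$\omega$ of $\F_p^\times/\{\pm1\}$ with $\omega(t)+\omega(1-t)=1$. The order
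of such a character is divisible by 6, so $p\equiv1\pmod{12}$. For $p=13$
the character would be faithful. This would force $t\in\{2,-2,6,-6\}$ and
$t(1-t)=\pm1$, but the four products are $-2$, $-6$, $-4$ and $-3$.

Now let $p\equiv1\pmod{12}$ and $p\ge37$. Choose a character $\omega$ of
order 6 and a primitive sixth root of unity $\xi$. Then $\omega(-1)=1$. The
number $N$ of all $t$ with $\omega(t)=\xi$ and $\omega(1-t)=\xi^{-1}$
satisfies
\[
36N=\sum_{i,j\bmod 6}\xi^{j-i}J_{ij},
\qquad\text{where}\qquad
J_{ij}=\sum_{t\ne0,1}\omega^i(t)\,\omega^j(1-t).
\]
The substitutions $t\mapsto1-t$ and $t\mapsto t/(t-1)$ show that the Jacobi
sum $J_{ij}$ depends only on the multiset $\{i,j,-i-j\}$. It equals $p-2$
if all three entries are zero and $-1$ if exactly one is zero. Otherwise it
has modulus $\sqrt p$. (See \cite{IR}~Chapter~8.) The terms of the first two
kinds add up to $p+1$. The remaining multisets are $\{1,1,4\}$, $\{1,2,3\}$,
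$\{2,2,2\}$ and their negatives. For each of these six, the coefficients
$\xi^{j-i}$ add up to $\pm1$. Hence $36N\ge p+1-6\sqrt p>0$.
\end{proof}

\begin{exmp}\label{exmp:twenty}
Let $G=\F_4\times\F_5$ and $\phi=(\rho,3)$, where $\rho$ generates
$\F_4^\times$. Then $\psi=(\rho^2,3)$. In $\Z[\F_5]$ put $a=[1]+[4]$ and
$b=[2]+[3]$, so that $a^2=b+2$, $b^2=a+2$ and $ab=a+b$. Both $\phi$ and
$\psi$ interchange $a$ and $b$. Regard $\Z[G]$ as the group ring of $\F_4$
over $\Z[\F_5]$, and write its basis as $E_0,E_1,E_\rho,E_{\rho^2}$. Then
\[
u=(a+b-3)E_0+(4-a-b)E_1+2(a-b)(E_\rho-E_{\rho^2})
\]
is a non-trivial idempotent. To check this, apply the four characters of
$\F_4$. The trivial one sends $u$ to 1. The other three send it to
\[
1,\qquad 6a-2b-7,\qquad 6b-2a-7.
\]
The product of these three values is 1, and each is inverted by
interchanging $a$ and $b$. If $\theta$ is a non-trivial character, then
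$\theta\rho$ and $\theta\rho^2$ are the two others. So $\theta$ sends
$\phi(u)\psi(u)$ to the product of the inverses of the two other values,
which is $\theta(u)$.
\end{exmp}

\begin{prop}\label{prop:smallAffine}
Up to isomorphism, the quandle of Example~\ref{exmp:twenty} is the only
latin affine quandle with at most 20 elements that violates the conjecture.
\end{prop}

\begin{proof}
Suppose $|G|\le20$ and $(G,\phi)$ has a resonance $(O,\omega)$. By
Corollary~\ref{cor:positive} the exponent of $G$ divides neither 4 nor 6.

If $|G|$ is odd, this makes $G$ cyclic, say of order $n$. The group
$(\Z/n)^\times/\{\pm1\}$ then has order divisible by 6. Among the odd
$n\le19$ this leaves only $n=13$, which is excluded by
Corollary~\ref{cor:prime}.

Now let $|G|$ be even and let $P$ be its Sylow 2-subgroup. Since $\phi$
fixes no involution, neither $P$ nor $2P$ is a non-trivial cyclic group. So
$P$ is $(\Z/4)^2$ or is elementary abelian of order at least 4. The
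condition on the exponent leaves only $G=\F_4\times\F_5$, and we may assume
$\phi=(\rho,t)$. We have $\Gamma=\F_4^\times\times\F_5^\times$. By (R2) the
restriction of $\omega$ to $\F_5^\times$ is the quadratic character. By (R3)
both $t$ and $1-t$ must be non-squares, so $t=3$.
\end{proof}

\begin{rem}\label{rem:noLines}
A semi-latin affine quandle has no non-zero flat tangent vector $h$. Since
$G$ acts transitively by automorphisms, we may assume that $h$ is tangent
at 0. Then $\hat h(\chi)$ is the sum of $\hat h(\chi\phi)$ and
$\hat h(\chi\psi)$, and the product of these two numbers is zero. So
$|\hat h(\chi)|^2=|\hat h(\chi\phi)|^2+|\hat h(\chi\psi)|^2$, and
integration gives $\|h\|^2=2\|h\|^2$.
\end{rem}

\section{Quandles extended by an abelian group}

In this section we leave the affine setting and study a finite quandle
through an abelian normal subgroup of its inner automorphism group, as is
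done for symmetric systems in \cite{Hof}~Section~4. This gives a filtration
of the quandle ring, from which we draw two positive results.

Let $X$ be a finite quandle and let $\calK$ be an abelian normal subgroup of
$\Inn(X)$. For $y\in X$ we have the endomorphisms
$\phi_y(k)=S_ykS_y^{-1}$ and $\psi_y(k)=\phi_y(k)^{-1}k$ of $\calK$. From
$S_{l.y}=lS_yl^{-1}$ we obtain
\begin{equation}\label{eq:fibre}
(k.x)*(l.y)=\big(\phi_y(k)\,\psi_y(l)\big).(x*y)
\end{equation}
for all $k$ and $l\in\calK$. So the set $\overline X$ of $\calK$-orbits is a
quotient quandle of $X$. Let $J$ be the augmentation ideal of $\Z[\calK]$ and
put $M=\Z[X]$. Then $JM$ is the kernel of $\Z[X]\to\Z[\overline X]$. The maps
$\phi_y$ and $\psi_y$ send $J$ into itself, so (\ref{eq:fibre}) implies
\begin{equation}\label{eq:filtration}
(J^iM)*(J^jM)\subseteq J^{i+j}M.
\end{equation}

\begin{lem}\label{lem:krull}
Let $J$ be the augmentation ideal of the integral group ring of a finite
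abelian $p$-group $\calK$. If $M$ is a $\Z[\calK]$-module that is free of
finite rank over $\Z$, then $\bigcap_iJ^iM=0$.
\end{lem}

\begin{proof}
By Krull's intersection theorem, the intersection is annihilated by $1-j$
for some $j\in J$. Every character sends $1-j$ to an algebraic integer
congruent to 1 modulo a prime above $p$. So $1-j$ is invertible in
$\Q[\calK]$.
\end{proof}

\begin{prop}\label{prop:augmentation}
If $X$ is a finite latin quandle, then every non-zero idempotent of $\Z[X]$
has augmentation 1.
\end{prop}

\begin{proof}
By a theorem of Stein \cite{Ste}, the group $\Inn(X)$ of a finite latin
quandle is solvable. We prove the claim for all finite connected quandles
with solvable $\Inn(X)$, by induction on $|X|$. The augmentation of an
idempotent $u$ is 0 or 1. Suppose it is 0. If $|X|=1$, then $u=0$.
Otherwise let $\calK$ be a minimal normal subgroup of $\Inn(X)$. It is an
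abelian $p$-group. The quandle $\overline X$ is connected and smaller than
$X$, and $\Inn(\overline X)$ is a quotient of $\Inn(X)$. So the image of $u$
in $\Z[\overline X]$ is zero, that is, $u\in JM$. By (\ref{eq:filtration}) we
have $u\in J^iM$ for all $i$, and Lemma~\ref{lem:krull} gives $u=0$.
\end{proof}

\begin{defn}\propname{Galkin quandle}
Let $A$ be an abelian group and let $\tau:~\F_3\to A$ satisfy $\tau(0)=0$.
The \emph{Galkin quandle} $G(A,\tau)$ is the set $\F_3\times A$ with
\[
(x,a)*(y,b)=
\begin{cases}
(x,\,2b-a)&\text{if $x=y$,}\\
(2y-x,\,\tau(x-y)-a-b)&\text{if $x\ne y$.}
\end{cases}
\]
It is latin if $A$ is finite of odd order. (See \cite{CEHSY}.)
\end{defn}

For $\tau=0$ this is the symmetric system of the root system $A_2$ extended
by~$A$.

\begin{prop}\label{prop:galkin}
If $A$ is a finite abelian $p$-group with $p\ge5$, then $G(A,\tau)$ satisfies
the conjecture.
\end{prop}

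\begin{proof}
Write a non-zero idempotent as $(u_0,u_1,u_2)$ with $u_x\in\Z[A]$. Let
$v\mapsto v^{(2)}$ be the map induced by $a\mapsto2a$. Whenever
$\{x,y,z\}=\F_3$ we have
\begin{equation}\label{eq:galkin}
u_z=\bar u_z\,u_z^{(2)}+\big([\tau(1)]+[\tau(2)]\big)\,\bar u_x\,\bar u_y.
\end{equation}
The augmentations of the $u_x$ form an idempotent of the Takasaki quandle of
$\F_3$. It is non-zero by Proposition~\ref{prop:augmentation} and trivial by
Corollary~\ref{cor:positive}. Since the system (\ref{eq:galkin}) is symmetric
in the indices, we may assume that it is $(1,0,0)$.

Let $J$ be the augmentation ideal of $\Z[A]$ and suppose $u_1,u_2\in J^i$
with $i\ge1$. Modulo $J^{i+1}$, equation (\ref{eq:galkin}) gives
$u_1\equiv2\bar u_2$ and $u_2\equiv2\bar u_1$. Hence
$3u_1\equiv3u_2\equiv0$. As $J^i/J^{i+1}$ is a $p$-group, we get
$u_1,u_2\in J^{i+1}$. So $u_1=u_2=0$ by Lemma~\ref{lem:krull}. Now $u_0$ is
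an idempotent of the Takasaki quandle of $A$, and it is trivial by
Corollary~\ref{cor:positive}.
\end{proof}

\section{Twisting by a bihomomorphism}

An affine quandle can have non-zero tangent vectors, but by
Remark~\ref{rem:noLines} these are never flat. In this section we place such
a tangent vector in the center of a central extension and give a criterion
under which it yields a flat one there.

Let $\calK$ and $\calZ$ be finite abelian groups. Suppose each of them has an
automorphism, denoted by $\phi$ in both cases, such that $1-\phi$ is
bijective.

\begin{constr}\propname{The twisted quandle}\label{constr:twist}
Let $c:~\calK^2\to\calZ$ be an alternating bihomomorphism that is equivariant
in the sense that
\[
c(\phi k,\phi k')=\phi\,c(k,k')
\]
for all $k$ and $k'\in\calK$. As in \cite{Hof}~Section~5, let $\calK^c$ be the
set $\calZ\times\calK$ with the group law
\[
(z,k)(z',k')=\big(z+z'+c(k,k'),\,k+k'\big).
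\]
Its identity is $e=(0,0)$, the inverse of $(z,k)$ is $(-z,-k)$, and we regard
$\calZ$ as a central subgroup. The map $\phi(z,k)=(\phi z,\phi k)$ is an
automorphism of $\calK^c$. The map $\psi$ of Example~\ref{exmp:group} is
\begin{equation}\label{eq:psi}
\psi(z,k)=\big((1-\phi)z-c(\phi k,k),\,(1-\phi)k\big).
\end{equation}
It is bijective, so $Q(\calK^c,\phi)$ is a latin quandle. In general $\psi$ is
not a homomorphism, but $\psi(zg)=\psi(z)\psi(g)$ holds for $z\in\calZ$ and
$g\in\calK^c$.
\end{constr}

\begin{rem}
In \cite{Hof} the bihomomorphism is invariant, which corresponds to $\phi=1$
on $\calZ$. In that case $\psi(z)=e$ for $z\in\calZ$, and $[z]-[e]$ is a flat
tangent vector at $e$. The resulting idempotents are of the kind obtained from
coverings in \cite{ENSS}. They do not contradict the conjecture, because
$e*z=e*e$.
\end{rem}

\begin{defn}\propname{Scattering set}
A non-empty subset $S\subseteq\calK^c$ is called \emph{scattering} if it has
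the following properties:
\begin{enumerate}
\item[(S1)] The projection $S\to\calK$ is injective.
\item[(S2)] $\phi(S)=S$ and $\psi(S)=S$.
\item[(S3)] For $g\in\calK^c$, the number of pairs $(s,s')\in S^2$ with
$ss'=g$ depends only on the coset $g\calZ$.
\end{enumerate}
We then put $\sigma=\sum_{s\in S}[s]\in\Z[\calK^c]$.
\end{defn}

The next proof uses the same cancellation as the classical construction of
bicyclic units. (See \cite{Seh}.)

\begin{prop}\label{prop:flat}
Let $S$ be scattering and let $h\in\Z[\calZ]$ be a tangent vector of
$\Aff(\calZ,\phi)$ at 0. Then $w=h\sigma$ is a flat tangent vector of
$Q(\calK^c,\phi)$ at $e$. Its coefficient at $zs$, for $z\in\calZ$ and
$s\in S$, is the coefficient of $h$ at $z$, and its other coefficients are
zero.
\end{prop}

\begin{proof}
The last statement follows from (S1). By (S2) and
Construction~\ref{constr:twist} we have $\phi(w)=\phi(h)\sigma$ and
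$\psi(w)=\psi(h)\sigma$. So (\ref{eq:product}) gives
\[
w*[e]+[e]*w=\big(\phi(h)+\psi(h)\big)\sigma=w
\qquad\text{and}\qquad
w*w=\phi(h)\psi(h)\,\sigma^2,
\]
where we have used that $\psi(h)$ is central. By (S3) we have
$[z]\sigma^2=\sigma^2$ for all $z\in\calZ$. Hence
$w*w=\varepsilon(h)^2\sigma^2=0$.
\end{proof}

\section{Heisenberg quandles}

In this section we find scattering sets on quadrics in Heisenberg groups over
finite fields. This leads to our main result (Theorem~\ref{thm:main}), which
we follow with its consequences.

Let $q$ be an odd prime power and let $\alpha$ and $\beta\in\F_q^\times$ be
such that $\alpha$, $\beta$ and $\alpha\beta$ are different from 1. Set
$\calK=\F_q^2$, $\calZ=\F_q$ and
\[
c\big((x,y),(x',y')\big)=xy'-x'y.
\]
Let $\phi$ act by $(x,y)\mapsto(\alpha x,\beta y)$ on $\calK$ and by
$z\mapsto\alpha\beta z$ on $\calZ$. Then $c$ is equivariant.

\begin{defn}\propname{Heisenberg quandle}
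We denote the latin quandle $Q(\calK^c,\phi)$ for these data by
$H_q(\alpha,\beta)$ and write its elements as triples $(z,x,y)$.
\end{defn}

Formula (\ref{eq:psi}) becomes
\begin{equation}\label{eq:psiHeis}
\psi(z,x,y)=\big((1-\alpha\beta)z-(\alpha-\beta)xy,\ (1-\alpha)x,\ (1-\beta)y\big).
\end{equation}

\begin{lem}\label{lem:quadric}
Suppose $C$ is a subgroup of $\F_q^\times$ that contains $\alpha$ and
$1-\alpha$ but not $1-\beta^{-1}$. Then $d=\alpha+\beta-2\alpha\beta$ is
non-zero, and with $\kappa=(\alpha-\beta)/d$ the set
\[
S=\{(\kappa xy,\,x,\,y)~|~x\in C,~y\in\F_q\}
\]
is scattering.
\end{lem}

\begin{proof}
Put $a=\alpha(1-\beta)$ and $b=\beta(1-\alpha)$. These are non-zero, with
$a+b=d$ and $a-b=\alpha-\beta$. The element
\[
-\frac ab=\frac{\alpha}{1-\alpha}\,(1-\beta^{-1})
\]
is not in $C$. This means
\begin{equation}\label{eq:slope}
bx+ax'\ne0\qquad\text{for all $x$ and $x'\in C$.}
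\end{equation}
For $x=x'=1$ we obtain $d\ne0$.

Condition (S1) is clear, and $\phi(S)=S$ because $\alpha\in C$. We have
\[
(1-\alpha\beta)\kappa-(\alpha-\beta)
=(1-\alpha\beta-d)\kappa
=(1-\alpha)(1-\beta)\kappa.
\]
Since $1-\alpha\in C$, this and (\ref{eq:psiHeis}) give $\psi(S)\subseteq S$.
As $\psi$ is injective, (S2) holds.

To verify (S3), fix $g=(z_0,x_0,y_0)$. The product of $(\kappa xy,x,y)$ and
$(\kappa x'y',x',y')$ equals $g$ if and only if $x+x'=x_0$, $y=y_0-y'$ and
\begin{align*}
z_0&=\kappa xy+\kappa x'y'+xy'-x'y\\
&=(\kappa x-x')\,y_0+\big((1-\kappa)x+(1+\kappa)x'\big)\,y'\\
&=(\kappa x-x')\,y_0+\frac2d\,(bx+ax')\,y'.
\end{align*}
By (\ref{eq:slope}) there is exactly one solution $y'$ for each pair
$(x,x')\in C^2$ with $x+x'=x_0$. So the number of factorizations of $g$ does
not depend on $z_0$.
\end{proof}

\begin{thm}\label{thm:main}
Let $q\equiv1\pmod 6$ be a prime power. There is a Heisenberg quandle
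$X=H_q(\alpha,\beta)$ of type 6 that has a non-zero flat tangent vector $w$ at
$e$ with all coefficients in $\{0,1,-1\}$. For every commutative ring $R$ and
every non-zero $\lambda\in R$, the element $[e]+\lambda w$ is a non-trivial
idempotent of $R[X]$.
\end{thm}

\begin{proof}
We choose $\alpha$, $\beta$ and $C$ such that Lemma~\ref{lem:quadric} applies
and $\zeta=\alpha\beta$ is a primitive sixth root of unity. For such a root we
have $1-\zeta=\zeta^{-1}=-\zeta^2$.

{\bf Case 1:}~~ The characteristic is not 7. Take a primitive sixth root of
unity $\zeta\in\F_q$ and put $\alpha=\zeta^{-1}$, $\beta=\zeta^2$ and
$C=\langle\zeta\rangle$. Then $\alpha$ and $1-\alpha=\zeta$ lie in $C$. We have
$1-\beta^{-1}=1+\zeta$ and $(1+\zeta)^2=3\zeta$. So $(1+\zeta)^6=-27\ne1$, and
$1-\beta^{-1}\notin C$.

{\bf Case 2:}~~ The characteristic is 7. Put $\alpha=4$, $\beta=3$ and
$C=\{1,2,4\}$. Then $1-\alpha=4\in C$ and $1-\beta^{-1}=3\notin C$. The element
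$\zeta=\alpha\beta=5$ has order 6.

In both cases $S_e=\phi$ has order 6. On $\calZ$ the maps $\phi$ and $\psi$ are
the multiplications by $\zeta$ and $-\zeta^2$. In $\Z[\calZ]$ consider
\[
h=[1]+[\zeta]-[-1]-[-\zeta].
\]
We have
\begin{align*}
\phi(h)&=[\zeta]+[\zeta^2]-[-\zeta]-[-\zeta^2]\qquad\text{and}\\
\psi(h)&=[-\zeta^2]+[1]-[\zeta^2]-[-1],
\end{align*}
so $h=\phi(h)+\psi(h)$. By Lemma~\ref{lem:quadric} and
Proposition~\ref{prop:flat}, the element $w=h\sigma$ is a non-zero flat tangent
vector with coefficients in $\{0,1,-1\}$. Every point $(z,x,y)$ in its support
has $x\ne0$, so $e$ is not in the support. Hence $[e]+\lambda w$ has more than
one non-zero coefficient if $\lambda\ne0$.
\end{proof}

\begin{exmp}
For $q=7$ we get $\kappa=2$. The quandle $H_7(4,3)$ has 343 elements, and
$w=\sum_{x\in\{1,2,4\}}\sum_{y\in\F_7}w_{x,y}$ with
\[
w_{x,y}=[2xy+1,x,y]+[2xy+5,x,y]-[2xy+6,x,y]-[2xy+2,x,y].
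\]
\end{exmp}

\begin{cor}
There is a finite latin quandle of type $n$ with a non-zero flat tangent vector
if and only if $n$ is divisible by 6.
\end{cor}

\begin{proof}
The condition is necessary by Corollary~\ref{cor:six}. If it holds, choose a
prime $p\equiv1\pmod n$ and an element $t\in\F_p^\times$ of order $n$. The latin
quandle $H_7(4,3)\times\Aff(\F_p,t)$ has type $n$ and contains $H_7(4,3)$ as a
subquandle.
\end{proof}

The same construction makes the tangent vectors of an arbitrary quandle flat.

\begin{cor}
There is a non-zero element $s$ in the integral ring of $X=H_7(4,3)$ with the
following property: If $h$ is a tangent vector of any quandle $Y$ at a point
$y$, then $h\otimes s$ is a flat tangent vector of $Y\times X$ at $(y,e)$.
\end{cor}

\begin{proof}
The element $\nu=7[0]-\sum_{z\in\calZ}[z]$ has augmentation zero and is fixed
by $\phi$ and $\psi$. Put $s=\nu\sigma$. The computation in the proof of
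Proposition~\ref{prop:flat} gives $s*[e]=s=[e]*s$ and $s*s=0$. The claim
follows, since the quandle ring $\Z[Y\times X]$ is $\Z[Y]\otimes\Z[X]$.
\end{proof}

Finally we determine the smallest counterexample. This is the only place where
we rely on a computer enumeration.

\begin{thm}
Up to isomorphism, the quandle of Example~\ref{exmp:twenty} is the only
semi-latin quandle with at most 20 elements that violates the conjecture.
\end{thm}

\begin{proof}
A finite semi-latin quandle is latin. By the enumeration of small connected
quandles in \cite{Ven} and \cite{HSV}, there are exactly two latin quandles
with at most 20 elements that are not affine, and both have 15 elements. By
\cite{CEHSY} there are two non-isomorphic Galkin quandles $G(\F_5,\tau)$, and
they are latin and not affine. So these are the two exceptions. They satisfy
the conjecture by Proposition~\ref{prop:galkin}. The affine quandles are covered
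by Proposition~\ref{prop:smallAffine}.
\end{proof}

All our counterexamples have type divisible by 6. By
Corollaries~\ref{cor:six} and~\ref{cor:positive}, neither of our two
constructions can produce an involutory one. We leave open whether the
conjecture holds for involutory semi-latin quandles.
Corollary~\ref{cor:positive} and Proposition~\ref{prop:galkin} confirm it for
the semi-latin extensions of the root system $A_1$ and for the extensions of
$A_2$ by finite abelian $p$-groups with $p\ge5$.

\begin{thebibliography}{ENSS23}

\bibitem[BPS19]{BPS1}
V.~G. Bardakov, I.~B.~S. Passi, and M.~Singh.
\newblock Quandle rings.
\newblock {\em J. Algebra Appl.}, 18(8):1950157, 2019.

\bibitem[BPS22]{BPS2}
V.~G. Bardakov, I.~B.~S. Passi, and M.~Singh.
\newblock Zero-divisors and idempotents in quandle rings.
\newblock {\em Osaka J. Math.}, 59(3):611--637, 2022.

\bibitem[CEH$^+$13]{CEHSY}
W.~E. Clark, M.~Elhamdadi, X.~Hou, M.~Saito, and T.~Yeatman.
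\newblock Connected quandles associated with pointed abelian groups.
\newblock {\em Pacific J. Math.}, 264(1):31--60, 2013.

\bibitem[ENSS23]{ENSS}
M.~Elhamdadi, B.~Nunez, M.~Singh, and D.~Swain.
\newblock Idempotents, free products and quandle coverings.
\newblock {\em Internat. J. Math.}, 34(3):2350011, 2023.

\bibitem[ETV26]{ETV}
M.~Elhamdadi, L.~Ta, and B.~Virgin.
\newblock Fourier analysis and idempotents in quandle algebras.
\newblock Preprint arXiv:2609.03799, 2026.

\bibitem[Hig40]{Hig}
G.~Higman.
\newblock The units of group-rings.
\newblock {\em Proc. London Math. Soc. (2)}, 46:231--248, 1940.

\bibitem[Hof07]{Hof}
G.~W. Hofmann.
\newblock Symmetric systems and their applications to root systems extended by
abelian groups.
\newblock Preprint on arXiv, December 2007.

\bibitem[HSV16]{HSV}
A.~Hulpke, D.~Stanovsk\'y, and P.~Vojt\v{e}chovsk\'y.
\newblock Connected quandles and transitive groups.
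\newblock {\em J. Pure Appl. Algebra}, 220(2):735--758, 2016.

\bibitem[IR90]{IR}
K.~Ireland and M.~Rosen.
\newblock {\em A Classical Introduction to Modern Number Theory}.
\newblock Springer-Verlag, New York, second edition, 1990.

\bibitem[Joy82]{Joy}
D.~Joyce.
\newblock A classifying invariant of knots, the knot quandle.
\newblock {\em J. Pure Appl. Algebra}, 23(1):37--65, 1982.

\bibitem[Law83]{Law}
W.~M. Lawton.
\newblock A problem of Boyd concerning geometric means of polynomials.
\newblock {\em J. Number Theory}, 16(3):356--362, 1983.

\bibitem[Mat82]{Mat}
S.~V. Matveev.
\newblock Distributive groupoids in knot theory.
\newblock {\em Mat. Sb. (N.S.)}, 119(161)(1):78--88, 1982.

\bibitem[Seh93]{Seh}
S.~K. Sehgal.
\newblock {\em Units in Integral Group Rings}.
\newblock Longman, Harlow, 1993.

\bibitem[Ste01]{Ste}
A.~Stein.
\newblock A conjugacy class as a transversal in a finite group.
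\newblock {\em J. Algebra}, 239(1):365--390, 2001.

\bibitem[Ven12]{Ven}
L.~Vendramin.
\newblock On the classification of quandles of low order.
\newblock {\em J. Knot Theory Ramifications}, 21(9):1250088, 2012.

\end{thebibliography}
\end{document}
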